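\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{Growing uniform binary trees in linear time\\
with an optimal number of random bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that grows a binary tree by R\'emy's grafts and keeps it
exactly uniform at every size. It reaches $n$ internal nodes in average time
$O(n)$, after reading on average at most $\log_2 C_n+2+o(1)$ random bits,
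where $C_n$ is the Catalan number. The sampler of Bacher, Bodini and Jacquot,
which has the same growth property, exceeds the entropy by $\Theta(\log^2 n)$.
The constant $2$ is best possible. For almost all $n$, our cost is within
$o(1)$ of that of the best sampler designed for size $n$ alone.
\end{abstract}

\section{Introduction}

Binary trees occur throughout computer science, and drawing them at random is
a standard way of testing programs and conjectures. This paper is about the
number of fair bits that a uniform drawing requires. The \emph{size} of a
rooted plane binary tree is its number of internal nodes. There are $C_n$
trees of size $n$, and we write $\log$ for the logarithm in base $2$. An exact
sampler can output a given tree for at most $\lfloor 2^t/C_n\rfloor$ strings
of $t$ bits. It therefore reads more than $t$ bits with probability at least
$(2^t\bmod C_n)/2^t$, and its average cost is at least
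\begin{equation}\label{eq:KY}
K_n=\sum_{t\ge0}\frac{2^t\bmod C_n}{2^t}.
\end{equation}
Knuth and Yao~\cite{KY} showed that this cost is attained if running time is
disregarded, and that $\log C_n\le K_n<\log C_n+2$.

Many samplers are known for a size fixed in advance. One can unrank a uniform
integer drawn optimally~\cite{Lum}, at the price of arithmetic on long
integers. There are economical samplers for lattice paths~\cite{Ba16,Ba18} and
for trees with given degrees~\cite{BDM}. Recently, Bodini and
Durand~\cite{BD1,BD2} reached linear time and $1+o(1)$ times the entropy for
context-free classes.

R\'emy's algorithm~\cite{Remy} does more. It is a \emph{growth process}: it
outputs trees $T_0,T_1,\dots$ such that $T_n$ is uniform of size $n$ and
$T_{n+1}$ is obtained from $T_n$ by one graft. It can thus be stopped and
resumed at any size. Let $B_n$ be the number of bits that a growth process has
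read when it outputs $T_n$. R\'emy's algorithm has $\E B_n=\Theta(n\log n)$.
Bacher, Bodini and Jacquot~\cite{BBJ} found a growth process that runs in
average linear time and has
\[\E B_n=2n+\frac{\ln^2 n}{4\ln 2}+o(\ln^2n).\]
To our knowledge, no smaller cost has been published for a linear-time growth
process. Their chain is studied for its own sake in~\cite{CM}, and growth at
the leaves only is studied in~\cite{LW,CS,CCS}.

We construct a growth process that runs in average linear time and satisfies
\[\E B_n\le\log C_n+2+o(1).\]
For large $n$, this is less than $2n-\frac32\log n+1.18$. Moreover,
$\E B_n=K_n+o(1)$ for $n$ in a set of density one. At these sizes, the history
$T_0,\dots,T_{n-1}$ and the linear running time are asymptotically free. We
also show that the constant $2$ cannot be lowered, and that no growth process
has $\E B_n=K_n+o(1)$ for all $n$.

The process of~\cite{BBJ} carries a uniform pointer, which alone is worth
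$\log n$ bits, and occasionally redraws it. In ours, the tree itself almost
always determines the place of the last graft. This place is found recursively
through Horton's pruning (see~\cite{KZ}). The little information that a step
forgets is then returned to the source of randomness. Such recycling is a
known idea~\cite{DS,BD1}; our version combines the interval method~\cite{HH}
with the dyadic decomposition of~\cite{KY}. Couplings of small entropy without
a grafting constraint are constructed in~\cite{Li}.

Section~\ref{sec:spec} contains the bijections. Section~\ref{sec:random}
describes and analyses the sampler, and Section~\ref{sec:lower} proves the
lower bounds.

\section{Recursive specification of the grafts}\label{sec:spec}

\subsection{Grafts and skeletons}

Let $\cB_n$ be the set of trees of size $n$, and let
$r_n=C_{n+1}/C_n=4-6/(n+2)$. A \emph{graft} at a node $v$ puts a new internal
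node in the place of $v$, with $v$ and a new leaf as children. If $v$ is
internal, there are two grafts at $v$, of \emph{side} $0$ (new leaf on the
left) and of side $1$. If $v$ is a leaf, we count only one, called a
\emph{leaf graft}. A graft is determined by the resulting tree together with
its new internal node.

A \emph{flow} of order $n$ gives nonnegative weights to the grafts from
$\cB_n$ to $\cB_{n+1}$, so that a total of $r_n$ leaves each tree of $\cB_n$
and a total of $1$ enters each tree of $\cB_{n+1}$. Up to scaling, it is a
coupling of the two uniform laws. R\'emy's flow gives weight $2/(n+2)$ to the
leaf grafts and $1/(n+2)$ to the others. Luczak and Winkler~\cite{LW} proved
that, for every order, there is a flow $\lambda$ supported on the leaf grafts.
Since the constraints are linear and rational, we may take $\lambda$ rational.

Call an internal node a \emph{tip}, a \emph{link} or a \emph{fork} according
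as two, one or none of its children are leaves. Given $T\in\cB_n$ with
$n\ge1$, delete the leaves and contract the links. The result is a binary tree
$S$, the \emph{skeleton} of $T$. Its internal nodes are the forks of $T$ and
its leaves are the tips of $T$. For each node $e$ of $S$, the chain of links
just above $e$, read downwards, spells a word $W_e$ over $\{0,1\}$; each
letter is the side of the leaf of a link. If $S$ has size $k$, these words
have total length
\[u=n-1-2k,\]
and $T\mapsto(S,W)$ is a bijection onto all such pairs. A leaf graft below a
link performs a graft on $S$. Every other graft leaves $S$ unchanged.

\begin{lemma}\label{lem:skel}
The skeleton of a uniform tree of size $n\ge1$ is uniform given its size $k$.
Moreover, $k<n/2$, $\E k\le n/4$ and $\E[1/(k+2)]\le4/(n+3)$.
\end{lemma}

\begin{proof}
The first two claims follow from the bijection. A tree of $\cB_n$ with a
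chosen tip is a leaf graft from $\cB_{n-1}$, so
$\E(k+1)=n/r_{n-1}\le1+n/4$. Next, weight each leaf graft from $\cB_n$ by the
inverse of the number of tips of its result. The weight entering a tree is
$1$. The weight leaving $T$ is $2+u/(k+2)=(n+3)/(k+2)$, so this quantity has
mean $r_n<4$.
\end{proof}

\subsection{The lifting operation}

A \emph{mark} of a tree is a node with a leaf child, that is, the new internal
node of a possible last graft. A \emph{menu} of a tree is a family
$(g_{xi})_{x,i\in\{0,1\}}$ of four grafts on it, repetitions allowed, subject
to one condition. For each $x$, either $g_{x0}$ and $g_{x1}$ are both leaf
grafts, or they are the grafts of sides $0$ and $1$ at the same internal node.
We now turn a mark and a menu of $S$ into a menu of $T=(S,W)$, for $n\ge2$.

Let $c$ be a leaf child of the mark, the left one if there is a choice, and
let $b$ be the other child. We say that $T$ is \emph{bare} if $W_b$ and $W_c$
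are both empty. If $S$ is a single leaf, it has no mark and we let $c$ be that
leaf. Then $W_c$ is nonempty, $T$ is not bare and $b$ is never needed.

We use two kinds of grafts on $T$.
\begin{itemize}
\item \emph{Appending} a letter to $W_e$. If $e$ is a fork, this is a graft at
$e$. If $e$ is a tip, we realize it as a leaf graft below $e$, and the new tip
takes over the role of $e$.
\item \emph{Converting} at $e$, when $W_e$ is nonempty. This is the leaf graft
below the link just above $e$. It performs on $S$ a graft at $e$, whose side,
if $e$ is a fork, is the last letter of $W_e$. The new fork carries $W_e$
without its last letter, and its two children carry empty words.
\end{itemize}

Let $e_{xi}$ be the node of $S$ at which $g_{xi}$ is performed. Let $s_x(W)$
be the sum modulo $2$ of the last letters of the words $W_e$, for $e$ in the
\emph{set} $\{e_{x0},e_{x1}\}\setminus\{c\}$; an empty word counts as $0$.
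Define
\[E_{xi}=\begin{cases}
\{W: W_{e_{xi}}\text{ is nonempty and }s_x(W)=i\}&\text{if }e_{xi}\ne c,\\
\{W: W_c\text{ ends with }x\}&\text{if }e_{xi}=c.
\end{cases}\]
For every $W$, exactly one letter can be appended to $W_{e_{xi}}$ to obtain an
element of $E_{xi}$. Call this operation $\sigma_{xi}$. It is a bijection from
the set of all families $W$ onto $E_{xi}$. Let $E_x$ be the union of those
$E_{xi}$ for which $e_{xi}\ne c$. This union is disjoint, and membership in it
does not depend on $W_c$.

The \emph{lifted menu} of $T$ has the following entries.
\begin{itemize}
\item Entry $(0,x)$. If $W\in E_{xi}$ for some $i$ with $e_{xi}\ne c$, convert
at $e_{xi}$. Otherwise, append $x$ to $W_c$.
\item Entry $(1,i)$. If $W_c$ is empty, append $i$ to $W_b$. If $W_c$ ends
with $x$, apply $\sigma_{xi}$ when $e_{xi}\ne c$, and convert at $e_{xi}$ when
$e_{xi}=c$.
\end{itemize}
In both rules, we call $(x,i)$ the \emph{label} of the conversion.

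\begin{proposition}\label{prop:lift}
These entries form a menu. Fix $S$ with its mark and its menu, and let $T$
range over the trees of size $n\ge2$ with skeleton $S$.
\begin{enumerate}
\item[(a)] The pairs formed by $T$ and an appending entry produce every
non-bare tree of size $n+1$ with skeleton $S$ exactly once, and no other tree.
\item[(b)] Let $S'$ be the result of $g_{xi}$, marked at its new internal
node. The pairs formed by $T$ and a converting entry of label $(x,i)$ produce
every bare tree of size $n+1$ with skeleton $S'$ exactly once, and no other
tree.
\end{enumerate}
\end{proposition}

\begin{proof}
The entries $(0,x)$ are leaf grafts. So are the entries $(1,i)$, unless they
act on a fork $b$ or on a fork $e_{x0}=e_{x1}$. In that case, entry $(1,i)$ is
the graft of side $i$ at this fork. We thus have a menu.

For (a), an appending entry leaves $W_b$ or $W_c$ nonempty. Conversely, let
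$(S,W')$ be non-bare. If $W'_c$ is empty, its only origin is the entry $(1,i)$
where $i$ is the last letter of $W'_b$. Suppose that $W'_c$ ends with $x$. If
$W'\notin E_x$, its only origin is the entry $(0,x)$. If $W'\in E_x$, its only
origin is the entry $(1,i)$ for the unique $i$ such that $e_{xi}\ne c$ and
$W'\in E_{xi}$. In each case, $W$ is recovered by deleting one last letter.

For (b), exactly one entry converts with label $(x,i)$ if $W\in E_{xi}$, and
none does otherwise. The new skeleton is $S'$: if $e_{xi}$ is a fork, the last
letter of its word is $s_x(W)=i$, and if it is a tip, the side is irrelevant.
The new family of words is $\sigma_{xi}^{-1}W$ with two empty words added
below the mark. This is a bijection.
\end{proof}

\subsection{The rounding operation}

The recursion on skeletons will stop at trees of slowly growing size. For
these, we need flows in which the resulting tree almost determines the graft.
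We use the dependent rounding theorem of Gandhi, Khuller, Parthasarathy and
Srinivasan~\cite{GKPS}. Given weights in $[0,1]$ on the edges of a bipartite
graph, it provides a random set of edges with three properties:
\begin{itemize}
\item each edge is chosen with probability equal to its weight;
\item each degree is the floor or the ceiling of the total weight at the
vertex;
\item edges that share a vertex are all chosen with probability at most the
product of their weights.
\end{itemize}

\begin{proposition}\label{prop:round}
There is a constant $c_0$ with the following property. For every $m\ge0$,
there are a rational flow $w$ of order $m$ and a set $M$ of leaf grafts such
that the two grafts at any internal node have equal weights, exactly one graft
of $M$ enters each tree of $\cB_{m+1}$, and
\[\|w-\one_M\|_1\le c_0(m+1)^{-1/2}C_m.\]
\end{proposition}

\begin{proof}
We may assume that $m$ is large. Let $G$ be the bipartite graph of leaf grafts
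between $\cB_m$ (below) and $\cB_{m+1}$ (above). Set $\gamma=6/(m+2)$,
$\delta=1/\lfloor\sqrt m\rfloor$ and $\rho=2\delta/(m+2)$.

\smallskip\noindent\emph{Rounding.}
Weight $G$ by $\lambda$, and join an extra vertex to every tree of $\cB_m$
with weight $\gamma$. The total weights at the trees are then $4$ below and
$1$ above. Dependent rounding gives a set $M$ of edges of $G$ and a set
$D\subseteq\cB_m$ of neighbours of the extra vertex. In $M$, the upper trees
have degree $1$, and $T\in\cB_m$ has degree $4-\one_D(T)$. Hence
$|D|=\gamma C_m$. Also,
\begin{equation}\label{eq:neg}
\Prob(T\in D)=\gamma,\qquad
\Prob(A\subseteq D)\le\gamma^{|A|}\quad\text{for all }A\subseteq\cB_m.
\end{equation}

\smallskip\noindent\emph{Spreading the deficit.}
A \emph{twig} is a subtree of size $2$ formed by a node and all its
descendants. Twigs are disjoint, and each can be \emph{flipped} into its
mirror image. Call a tree \emph{rich} if it has at least $m/100$ twigs. By the
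cycle lemma, the prefix code of a uniform tree is a rotation of $2m+1$ fair
bits, conditioned on an event of probability at least $1/(2m+2)$. Every factor
$11000$ of the code is a twig. Hoeffding's inequality, applied to disjoint
blocks of five bits, shows that only a fraction $e^{-\Omega(m)}$ of the trees
are not rich.

In a rich tree $T$, choose a uniform sequence of distinct twigs
$v_1,\dots,v_{10}$, and follow this path in $G$. First complete $v_1$ into the
balanced tree of size $3$. Then, for $i=2,\dots,10$, remove the tip of $v_i$
and graft it back on the other side. Finally, remove the original tip of
$v_1$. The path ends at $T$ with ten twigs flipped. The law of its end is
given by a symmetric stochastic matrix $Q$ on the rich trees, with entries
$O(m^{-10})$.

Let $f_T^+(e)$ and $f_T^-(e)$ be the probabilities that the path crosses the
edge $e$ upwards and downwards. Given $T$, a downward edge determines at least
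two of the chosen twigs, so $f_T^-(e)=O(m^{-2})$. Given only $e$ and its
position in the path, one twig is located. There are $O(m^9)$ possibilities
for the other nine and for $T$, each of probability $O(m^{-10})$. Hence
$\sum_Tf_T^-(e)=O(1/m)$. Let $F^\pm$ be the sum of $f_T^\pm$ over the rich
trees $T\in D$. Expanding the product and using~\eqref{eq:neg}, we get
\begin{equation}\label{eq:exp}
\E\exp\bigl(m^2F^-(e)\bigr)\le
\prod_T\Bigl(1+\gamma\bigl(\exp(m^2f_T^-(e))-1\bigr)\Bigr)=O(1).
\end{equation}

On the edges of $G$, put
\[w_0=(1-\delta)\lambda+\rho,\qquad
w_1=(1-\delta)(\one_M+F^+-F^-)+\rho.\]
By~\eqref{eq:exp}, the negative part of $w_1(e)$ has mean $O(e^{-\sqrt m})$.
The total of $w_1-w_0$ is zero at each upper tree, and at most $1$ in absolute
value at each non-rich lower tree. At a rich lower tree $T$, it is
$(1-\delta)(\gamma-Q\one_D(T))$. By~\eqref{eq:neg}, this has mean zero and
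variance $O(m^{-10})$. We can therefore fix an outcome in which the negative
parts and the absolute differences of totals add up to $O(m^{-5}C_m)$.

Replace the negative values of $w_1$ by zero, then lower values until no
vertex total exceeds that of $w_0$. We obtain a rational $w_2\ge0$ such that
$\|w_2-w_1\|_1$ and the total shortfall of $w_2$ relative to $w_0$ are both
$O(m^{-5}C_m)$.

\smallskip\noindent\emph{Expansion.}
For $A\subseteq\cB_m$, let $\partial A$ be the set of trees outside $A$ that
share a neighbour in $G$ with a tree of $A$. We claim that
\begin{equation}\label{eq:expand}
|\partial A|=\Omega(m^{-3/2})\min(|A|,C_m-|A|).
\end{equation}
We use paths that shrink one subtree while growing another, as in~\cite{CS}.
Start from a tree with left subtree $L$ and right subtree $R$. Alternately
grow $R$ according to $\lambda$ and shrink $L$ according to the reverse of
$\lambda$, until $L$ is a leaf. Then exchange the roles, until $R$ is a leaf.
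The law of the final tree does not depend on the start.

If the start is uniform, then at each step the two subtrees are independent
and uniform given their sizes. Each pair of sizes $(i,m-1-i)$ is met at most
twice. If we start one path from every tree, a given tree is thus visited on
average at most $2C_m/(C_iC_{m-1-i})=O(m^{3/2})$ times. Now form
$\min(|A|,C_m-|A|)$ disjoint pairs of trees, one in $A$ and one outside, and
couple the two paths of each pair so that they have the same end. One of the
two paths must visit $\partial A$. This proves~\eqref{eq:expand}.

\smallskip\noindent\emph{Repair.}
Expansion gives short augmenting paths, as in~\cite{LN}. Let $a\le6$ be the
common total of $w_0$ at the lower trees. Start from a lower tree with a
shortfall, and allow upward moves along any edge and downward moves along
edges with $w_2>0$. Let $A_i$ be the set of lower trees reached in at most
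$2i$ moves. If no neighbour of $A_i$ has a shortfall, these neighbours receive
a weight at least $a|A_i|+\rho|\partial A_i|$, all of it from $A_{i+1}$. Hence
$|A_{i+1}|\ge|A_i|+\rho|\partial A_i|/a$. By~\eqref{eq:expand}, this would
give $A_i=\cB_m$ after $O(m^3\log C_m)=O(m^4)$ rounds. Some upper tree has a
shortfall, so one such tree is reached in $O(m^4)$ moves.

Along this path, add one unit of a common denominator on the upward edges and
subtract it on the downward edges. Repeating the operation removes the whole
shortfall and changes $w_2$ by $O(C_m/m)$ in norm. Finally, give weight
$\delta/(m+2)$ to every graft at an internal node. The resulting $w$ has the
same totals as $(1-\delta)\lambda$ plus $\delta$ times R\'emy's flow, so it is
a flow. Since $\|F^\pm\|_1\le10|D|$, we have
$\|w-\one_M\|_1=O(\delta C_m)$.
\end{proof}

Fix a Turing machine that finds and prints such pairs $(w,M)$ for
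$m=0,1,2,\dots$ by exhaustive search. We call them the \emph{tables}. Let
$h_j$ be the maximum of $2$ and of the last order printed within $j$ steps.
Then $h_j$ is nondecreasing, $h_j\le j+2$ and $h_j\to\infty$. The tables of
order at most $h_j$ can be computed and consulted in time polynomial in $j+2$.

\subsection{The transition bijection}\label{sec:trans}

A \emph{draw} is a choice from a finite set, with a rational law that may
depend on earlier data. Values of probability zero are discarded. A
\emph{record} $\zeta$ is a list of outcomes of successive draws, and
$p(\zeta)$ is the product of their probabilities.

A \emph{state} of size $n$ and depth $j$ is a tuple $X=(T,Y,\alpha,\beta)$
with $T\in\cB_n$, whose other components are drawn in this order:
\begin{itemize}
\item $Y$ is a state of depth $j+1$ on the skeleton of $T$, present only if
$n>h_j$;
\item $\alpha$ is a record that determines a mark of $T$, absent if $n=0$;
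\item $\beta$ is a single draw that determines a menu of $T$.
\end{itemize}
We put $p(X)=p(Y)p(\alpha)p(\beta)$. These numbers add up to $1$ over the
states on a given tree. Each state also has a law of \emph{forward records}
$\xi$ and, if $n\ge1$, a law of \emph{backward records} $\xi'$. A forward
record starts with a uniform element of $\{0,1\}^2$, the \emph{token}.

\begin{proposition}\label{prop:trans}
These laws can be defined so that, at each depth, there is a bijection
$(X,\xi)\mapsto(X',\xi')$ from the states of size $n$ with a forward record to
the states of size $n+1$ with a backward record, with the following
properties. The tree of $X'$ is produced by the entry of the menu of $X$ that
the token selects. The mark of $X'$ is the new internal node. Finally,
\begin{equation}\label{eq:balance}
r_n\,p(X)\,p(\xi)=p(X')\,p(\xi').
\end{equation}
\end{proposition}

\begin{proof}
We proceed by induction on $n$, for all depths at once. Write
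$X'=(T',Y',\alpha',\beta')$. Every forward record ends with the draw of
$\beta'$, and every backward record ends with the draws of $\alpha$. These
factors cancel in~\eqref{eq:balance}, and we do not mention them again. In
every case below, $(T',Y',\alpha')$ determines the graft that was performed.
This defines the mark of $X'$.

\smallskip\noindent\emph{Small sizes: $n\le h_j$.}
Let $(w,M)$ be the table of order $n$. The record $\alpha'$ is a graft
entering $T'$, drawn with law $w$. The draw $\beta$ is a menu. If exactly four
grafts of $M$ leave $T$, they form the \emph{main menu}. It has probability
$4\omega/r_n$, where $\omega$ is the least of their weights, and we subtract
$\omega$ from these four weights. The remaining weight, divided by $r_n$, goes
to the menus that repeat one leaf graft four times, or the two grafts at an
internal node twice. A uniform entry of $\beta$ thus has law $w/r_n$.

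We let $\alpha'$ be the selected graft. If $n=h_j$, the forward record also
draws $Y'$. The backward record draws the pair formed by $\beta$ and the
token, conditioned on selecting $\alpha'$. This is a bijection, and
\eqref{eq:balance} holds.

\smallskip\noindent\emph{Large sizes: $n>h_j$.}
Let $k$ and $k'$ be the skeleton sizes of $T$ and $T'$. Put
\[\theta=\frac{n-1}{n+2},\qquad \phi_k=\frac{\theta r_k}4,\qquad
\varepsilon_k=\frac{1-\theta}{2(k+2)},\qquad\text{so that}\quad
\phi_k+(n-1)\varepsilon_k=\theta.\]
The nodes $b,c$ and the lifted menu are defined from the mark and the menu of
$Y$. The values of $\beta$ are listed below. Nodes are numbered in prefix
order, except that the leaves of tips come before the other leaves. Grafts are
repeated to fill the menu.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|p{7.2cm}}
$\beta$&$r_n\,p(\beta)$&Menu\\\hline
$\star$&$4\phi_k$&the lifted menu\\
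$\mathsf I_\ell$, $1\le\ell\le n-1$&$2\varepsilon_k$&if $W_c$ is nonempty, the
two grafts at the $\ell$th internal node other than $c$; otherwise, append $0$
or $1$ to $W_b$\\
$\mathsf A_\ell$, $u<\ell\le n-1$&$2\varepsilon_k$&append $0$ or $1$ to
$W_c$\\
$\mathsf L_\ell$, $1\le\ell\le n+1$&$\dfrac{1-\theta}{k'+1}$&the graft at the
$\ell$th leaf, where $k'+1$ is the number of tips of its result
\end{tabular}
\end{center}
This is a probability law, since the second column adds up to
\[4\theta-2u\varepsilon_k+(1-\theta)\Bigl(2+\frac u{k+2}\Bigr)
=2+2\theta=r_n.\]

Given $T'$ and $Y'$, the first draw of $\alpha'$ takes each value
$\mathsf L_\ell$, $1\le\ell\le k'+1$, with probability $(1-\theta)/(k'+1)$.
The remaining probability $\theta$ is used as follows.
\begin{itemize}
\item If $T'$ is not bare for the mark of $Y'$, the value $\star$ has
probability $\phi_{k'}$, and each $\mathsf I_\ell$, $1\le\ell\le n-1$, has
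probability $\varepsilon_{k'}$.
\item If $T'$ is bare, the value $\star$ has probability $\theta$. It is
followed in $\alpha'$ by a backward record of $Y'$.
\end{itemize}
The bijection has four cases.
\begin{enumerate}
\item $\beta=\star$ and the selected entry appends. Put $Y'=Y$ and
$\alpha'=\star$. By Proposition~\ref{prop:lift}(a), this gives each non-bare
triple $(T',Y',\star)$ once. Both sides of~\eqref{eq:balance} are
$\phi_kp(Y)$.

\item $\beta=\star$ and the selected entry converts, with label $(x,i)$. Use
this label as the token of a forward record $\zeta$ of $Y$, and draw the rest
of $\zeta$. Let $(Y',\zeta')$ be the image of $(Y,\zeta)$, and put
$\alpha'=(\star,\zeta')$. By induction and Proposition~\ref{prop:lift}(b),
this gives each bare triple of this form once. The left side
of~\eqref{eq:balance} is
\[\phi_k\,p(Y)\cdot4p(\zeta)=\theta r_k\,p(Y)p(\zeta)
=\theta\,p(Y')p(\zeta'),\]
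which is the right side.

\item $\beta=\mathsf I_\ell$ or $\mathsf A_\ell$. Put $Y'=Y$ and
$\alpha'=\mathsf I_{\ell'}$. If $\beta=\mathsf I_\ell$ and $W_c$ is nonempty,
$\ell'$ is the number of the new link among the $u$ links of $T'$ other than
the parent of $c$. Otherwise, $\ell'=\ell$. For nonempty $W'_c$, the values
$\ell'\le u$ thus come from $\mathsf I$ and the values $\ell'>u$ from
$\mathsf A$. For empty $W'_c$, they all come from $\mathsf I$. Each determines
$T$, $\beta$ and the second bit of the token. The backward record draws one
fair bit, which is the unused first bit of the token. Both sides
of~\eqref{eq:balance} are $\varepsilon_kp(Y)/2$.

\item $\beta=\mathsf L_\ell$. The forward record draws a fresh state $Y'$. Put
$\alpha'=\mathsf L_{\ell'}$, where $\ell'$ is the number of the new tip among
the tips of $T'$. This determines $T$ and $\ell$. The backward record draws
the token and the state $Y$. Both sides of~\eqref{eq:balance} are
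$(1-\theta)p(Y)p(Y')/(4(k'+1))$.
\end{enumerate}
These cases exhaust both sets.
\end{proof}

A \emph{random transition} of order $n$ is obtained by taking $T$ uniform in
$\cB_n$ and drawing the rest of $X$ and $\xi$. By~\eqref{eq:balance}, we may
equally take $T'$ uniform and draw the rest of $X'$ and $\xi'$. We shall use
three facts about it when $n>h_j$.
\begin{enumerate}
\item[(F1)] Given $k$, case 2 has probability at most $1/2$. Given this case
and $k$, the transition of $Y$ is a random transition of order $k$. Indeed,
whatever $Y$ and $(x,i)$ are, the set $E_{xi}$ contains the same fraction
$u/(2n-2)$ of the families of total length $u$.
\item[(F2)] Case 4 has probability $3/(n+2)$ and is independent of $T'$. Given
this case and $k$, the state $Y$ is drawn on a uniform tree of size $k$.
\item[(F3)] The draws $\beta$, $\beta'$ and the first draw of $\alpha'$ all
equal $\star$ with probability $1-O(1/n)$. This follows from
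Lemma~\ref{lem:skel}.
\end{enumerate}

\section{Random sampling}\label{sec:random}

We charge unit time for reading a random bit, for following a pointer, and for
an arithmetic operation on integers or floating-point numbers of $O(\log n)$
bits, where $n$ is the current size.

\subsection{The sampler}

The sampler runs the transitions of depth $0$. It takes the forward records
from a uniform real number, and puts the backward records back into it.

A \emph{configuration} $\nu$ is a state $X$ of depth $0$ together with an
initial segment $\zeta$ of a forward or backward record. If $X$ has size $m$,
the \emph{mass} of $\nu$ is $\pi(\nu)=p(X)p(\zeta)/C_m$, and its interval is
$J(\nu)=[0,\pi(\nu))$. The \emph{extensions} of $\nu$ are obtained by making
the next draw. Their masses add up to $\pi(\nu)$. By~\eqref{eq:balance}, we
have $J(X,\xi)=J(X',\xi')$.

Let $\nu$ be an extension used in a transition of order $n$. For each $t\ge0$,
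fix an approximation $\pi_t(\nu)\ge0$ that depends only on $\nu$ and $t$, with
\begin{equation}\label{eq:approx}
0\le\pi(\nu)-\pi_t(\nu)\le2^{-t}/(n+2).
\end{equation}
The choice matters only for the running time and is made in
Section~\ref{sec:data}. Put $z_{-1}=0$ and
$z_t=\max_{s\le t}2^{-s}\lfloor2^s\pi_s(\nu)\rfloor$. Cut $[z_{t-1},z_t)$ into
dyadic intervals of length $2^{-t}$, called the \emph{pieces of rank $t$}. The
pieces partition $J(\nu)$, and
\begin{equation}\label{eq:cut}
\pi(\nu)-z_t\le\Bigl(1+\frac1{n+2}\Bigr)2^{-t},\qquad
z_t=2^{-t}\lfloor2^t\pi(\nu)\rfloor\ \text{ if }\
\{2^t\pi(\nu)\}\ge\frac1{n+2},
\end{equation}
where braces denote the fractional part.

Given a configuration $\nu$ with an incomplete record, place the pieces of all
its extensions side by side in $J(\nu)$, by increasing rank. Ties are broken
by the value of the draw, then from left to right. The pieces fill $J(\nu)$,
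and each lands on a dyadic interval. We call this the \emph{packing} of
$J(\nu)$. It maps the interval of each extension $\nu'$ into $J(\nu)$,
preserving order and measure. Applying this map is a move \emph{up}, and
applying its inverse is a move \emph{down}. A move up increases the distance
to either end of the interval by an amount between $0$ and
$\pi(\nu)-\pi(\nu')$.

The algorithm holds a dyadic interval $I$. To \emph{refine} $I$ is to read a
bit and keep the corresponding half.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Growth of a uniform binary tree}\label{algo}
\KwOut{Trees $T_0,T_1,T_2,\dots$, modified in place.}
$X:=$ the unique state of size $0$ and depth $0$; $I:=[0,1)$; report $T_0$\;
\For{$n=0,1,2,\dots$}{
 $\xi:=$ the empty forward record\;
 \While{$\xi$ is incomplete}{
  refine $I$ until it lies in one piece of the packing of $J(X,\xi)$\;
  move $I$ down, and append the corresponding draw to $\xi$\;}
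 $(X',\xi'):=$ the image of $(X,\xi)$ under the transition bijection\;
 \While{$\xi'$ is nonempty}{
  refine $I$ until it lies in one piece of $J(X',\xi')$\;
  move $I$ up, and delete the last draw of $\xi'$\;}
 $X:=X'$; report its tree as $T_{n+1}$\;}
\end{algorithm}

\begin{theorem}\label{thm:main}
In Algorithm~\ref{algo}, every $T_n$ is uniform in $\cB_n$, and $T_{n+1}$ is
obtained from $T_n$ by one graft. Size $n$ is reached in average time and
space $O(n)$. The number $B_n$ of bits read up to that point satisfies
\[\E B_n\le\log C_n+2+o(1).\]
Moreover, $\E B_n-K_n\to0$ along a set of integers $n$ of density one.
\end{theorem}

The unread bits define a point $Z$ of $I$, which refinement does not move. The
moves are measure-preserving bijections between disjoint unions of intervals.
By induction, after $n$ iterations, $Z$ is uniform on the disjoint union of
the intervals $J(X)$ of the states of size $n$. Hence $T_n$ is uniform, and
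iteration $n$ performs a random transition of order $n$. As $I$ and the pieces
are dyadic, \emph{$B_n$ is the largest rank of a piece used in the first $n$
iterations}.

The estimates of $B_n$ rest on three lemmas. For a record or a state $\zeta$,
let $\#\zeta$ be its number of draws and let $\iota(\zeta)=-\log p(\zeta)$. We
write $\|\cdot\|_q$ for the $L^q$ norm.

\begin{lemma}\label{lem:info}
Fix $q\ge1$ and let $\kappa=1/(3q)$. For a random transition of order $n$,
uniformly in $n$ and in the depth,
\[\|\iota(X)\|_q=O(1),\quad\|\iota(\xi')\|_q=O((n+3)^{-\kappa}),\quad
\|\#X\|_q=O(\log(n+3)),\quad\|\#\xi'\|_q=O(1).\]
At depth $0$, we also have $\|\#\xi\|_q=O(1)$ and $\E\,\iota(X)\to0$.
\end{lemma}

\begin{proof}
Put $N=n+3$. Consider $\beta$, the first draw of $\alpha'$, and the draw of
$\xi'$ that belongs neither to $Y$ nor to $\alpha$, if there is one. Each has
$O(N)$ values. We claim that, except with probability $O(N^{-1/2})$, each is
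absent or takes one designated value. For large sizes, this is (F3). For small
sizes, designate the main menu, the graft in $M$, and the main menu with the
token that selects this graft. The claim then follows from
Proposition~\ref{prop:round}. Indeed, for $n\ge10$, a tree without a main menu
contributes at least $1/2$ to $\|w-\one_M\|_1$, and any other tree contributes
at least $1-\omega\ge1-4\omega/r_n$.

For such a draw, the designated value contributes $O(N^{-1/2})$ to
$\E\,\iota^q$. The other values of probability at least $N^{-2}$ contribute
$O(N^{-1/2}\log^qN)$, and the rest contribute $O(N^{-1}\log^qN)$. Hence
$\|\iota\|_q=O(N^{-\kappa})$.

Let $s_n$, $a_n$ and $b_n$ be the suprema over all depths of the norms of
$\iota(X)$, $\iota(\alpha)$ and $\iota(\xi')$. They are finite, because at a
given size the construction eventually stops depending on the depth. Let $k$
be the skeleton size of a uniform tree of $\cB_n$. By (F1), (F2) and the
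triangle inequality, for $n\ge1$,
\begin{align*}
s_n&\le O(N^{-\kappa})+a_n+\max_{i<n/2}s_i,\\
a_{n+1}&\le O(N^{-\kappa})+\bigl(\tfrac12\E\,b_k^q\bigr)^{1/q},\\
b_n&\le O(N^{-\kappa})+a_n+\Bigl(\frac3{n+2}\Bigr)^{1/q}\max_{i<n/2}s_i.
\end{align*}
Lemma~\ref{lem:skel} and Jensen's inequality give
\begin{equation}\label{eq:jensen}
\E(k+3)^{-1/3}\le(4/N)^{1/3}<1.6\,N^{-1/3}.
\end{equation}
Suppose that $b_m\le A(m+3)^{-\kappa}$ for all $m<n$, with $A\ge1$. Then
$a_m\le(O(1)+0.8^{1/q}A)(m+2)^{-\kappa}$ and $s_m=O(A)$ for $m\le n$. It
follows that $b_n\le\bigl(O(1)+(0.8^{1/q}+o(1))A\bigr)N^{-\kappa}$, where the
error terms do not depend on $A$. The induction closes for $n$ beyond a fixed
bound and $A$ large, and we enlarge $A$ to cover the smaller $n$. This proves
the first two estimates.

The numbers of draws satisfy the same three inequalities, with $O(1)$ in place
of $O(N^{-\kappa})$. The hypothesis $b_m\le A$ now gives
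$a_m\le O(1)+2^{-1/q}A$ and $s_m=O(A\log(m+3))$, and the induction closes in
the same way.

A forward record consists of the token, one draw $\beta'$ at each depth
reached, and at most one fresh state. By (F1), depth $j$ is reached with
probability at most $2^{-j}$. Suppose that it is reached, at order $m$. The
length of the fresh state drawn there has norm $O(m^{-1/q}\log m)$ if $m>h_j$,
and $O(\log(j+3))$ otherwise. Hence
$\|\#\xi\|_q\le\sum_j2^{-j/q}O(j+1)=O(1)$.

Finally, let $k_0=n,k_1,\dots$ be the sizes at the depths present in $X$.
Conditioning on $k_0,\dots,k_j$ shows that depth $j$ contributes
$O((k_j+3)^{-1/3})$ on average to $\iota(X)$. By~\eqref{eq:jensen},
\[\E\,\iota(X)=O\Bigl(N^{-1/3}+\E\sum_{j:\,k_j>h_j}(k_j+3)^{-1/3}\Bigr).\]
Term $j$ has mean at most $2^jN^{-1/3}$, again by~\eqref{eq:jensen}. Since
sizes at least halve, the terms $j\ge j_0$ add up to $O(h_{j_0}^{-1/3})$. Let
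$n$ and then $j_0$ tend to infinity.
\end{proof}

\begin{lemma}\label{lem:tail}
Every moment of $\Delta_n=\max(0,B_n-\log C_n)$ is bounded uniformly in $n$.
\end{lemma}

\begin{proof}
In iteration $m$, let $d_m$ be the distance from $Z$ to the right end of
$J(X,\xi)=J(X',\xi')$ when the records are complete. Then
$d_m=U\,p(X')p(\xi')/C_{m+1}$ with $U$ uniform in $[0,1]$. Suppose that this
iteration uses a piece of rank $t+1$ of some $J(\nu)$. By~\eqref{eq:cut}, $Z$
is then within $2^{1-t}$ of the right end of $J(\nu)$. The complete record is
reached from $\nu$ by moves down, so $d_m\le2^{1-t}$. All ranks used in this
iteration are therefore at most $\log C_{m+1}+R_m$, where
\[R_m=2+\iota(X')+\iota(\xi')-\log U.\]
The moments of $R_m$ are bounded by Lemma~\ref{lem:info}. Since $r_m\ge2$ for
$m\ge1$,
\[\E\Delta_n^q\le\sum_{0\le i<n}\E\max(0,R_{n-1-i}-i)^q
\le\E R_{n-1}^q+\sum_{1\le i<n}i^{-2}\,\E R_{n-1-i}^{q+2}=O(1).\qedhere\]
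\end{proof}

\begin{lemma}\label{lem:sharp}
Let $n$ and $t$ tend to infinity so that $2^t/C_n\to y\in[1,\infty)$. Then
$\limsup\Prob(B_n>t)\le1/y$. If $y$ is not a dyadic rational, then
$\limsup\Prob(B_n>t)\le\{y\}/y$.
\end{lemma}

\begin{proof}
Fix $g\ge2$. Lemma~\ref{lem:tail} gives $\Prob(B_{n-g}>t)=O(1/g)$. As $g$ is
arbitrary, it suffices to bound the probability that one of the last $g$
iterations uses a piece of rank greater than $t$.

By Lemma~\ref{lem:info}, there is a sequence $\eta_n\to0$ such that, with
probability $1-o(1)$, these $g$ transitions all satisfy
$p(X')p(\xi')\ge1-\eta_n$. We restrict to this event. In the iteration leading
to size $n-i$, every configuration met after the draw of the token then has
mass between $(1-\eta_n)/C_{n-i}$ and $1/C_{n-i}$; the upper bound uses
$4C_{n-i-1}\ge C_{n-i}$. This mass is therefore
\begin{equation}\label{eq:mass}
(4^iy+o(1))\,2^{-t}.
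\end{equation}
The final state has $p(X)>1/2$, and there are at most $C_n$ such states.

Suppose that a piece of rank greater than $t$ is used. By~\eqref{eq:cut}, $Z$
is then within $(1+o(1))2^{-t}$ of the right end of its interval. Moves down
do not increase this distance. By~\eqref{eq:mass}, the moves up of one
iteration increase it by $o(2^{-t})$ in total. So $Z$ finishes within
$(1+o(1))2^{-t}$ of the right end of one of at most $C_n$ intervals. This has
probability at most $1/y+o(1)$.

Now assume that no $4^iy$ is an integer. Say that $Z$ is \emph{late} in
$J(\nu)$ if $Z\ge2^{-t}\lfloor2^t\pi(\nu)\rfloor$. By~\eqref{eq:cut} and
\eqref{eq:mass}, in each extension that we meet, being late is the same as
lying in a piece of rank greater than $t$. In a packing, the pieces of rank at
most $t$ fill an initial segment whose length is a multiple of $2^{-t}$, and
this segment contains no late point. Hence a move down preserves lateness. So
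does a move up, since it does not decrease $Z$ and, by~\eqref{eq:mass}, does
not change $\lfloor2^t\pi(\nu)\rfloor$. Thus $Z$ is late in the interval of
the final state, which has probability at most $C_n(\{y\}+o(1))2^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniformity was shown above, and each transition is a graft by
Proposition~\ref{prop:trans}. Time and space are treated in
Section~\ref{sec:data}.

Let $L=\lceil\log C_n\rceil$ and $y_n=2^L/C_n\in[1,2)$. We have
\[\E B_n\le L+\sum_{i\ge0}\Prob(B_n>L+i),\qquad
K_n=L+\sum_{i\ge0}\frac{\{2^iy_n\}}{2^iy_n}.\]
Both series converge uniformly in $n$, the first by Lemma~\ref{lem:tail}.
Along a subsequence on which $y_n\to y\in[1,2]$, Lemma~\ref{lem:sharp} gives
\[\limsup(\E B_n-\log C_n)\le\log y+2/y\le2.\]
The last inequality holds because $x+2^{1-x}$ is convex and equals $2$ at
$x=0$ and $x=1$. This proves the first bound.

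If $y$ is not a dyadic rational, Lemma~\ref{lem:sharp} and the inequality
$\E B_n\ge K_n$ give $\E B_n-K_n\to0$ along the subsequence. Fix $\epsilon>0$,
and let $\mathcal N$ be the set of $n$ with $\E B_n>K_n+\epsilon$. The limit
points of $(y_n)_{n\in\mathcal N}$ form a countable compact set. It can be
covered by finitely many open intervals of arbitrarily small total length. By
Stirling's formula, $\log y_n=\frac32\log n+\text{const}+o(1)$ modulo $1$. The
integers $n$ for which $y_n$ lies in an interval of length $\eta$ thus have
upper density $O(\eta)$. Hence $\mathcal N$ has density zero, and a diagonal
argument over $\epsilon$ concludes.
\end{proof}

\begin{remark}
If we take $h_j=2$ for all $j$, no exhaustive search is needed. Only the limit
$\E\,\iota(X)\to0$ and its consequences are lost. By Lemma~\ref{lem:tail},
this explicit variant still has $\E B_n=\log C_n+O(1)$.
\end{remark}

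\subsection{Data structures and running time}\label{sec:data}

We show that iteration $n$ takes average time $O(1)$, apart from a
recomputation in average time $O(n)$ whenever $n$ has doubled. This gives the
time bound of Theorem~\ref{thm:main}, and hence the space bound.

\paragraph{Trees.}
At each depth, we store the tree with parent and child pointers, its size, its
mark, its menu and its records. Each node of a skeleton points to the
corresponding tip or fork. Records are linked lists, and each draw is stored
with the parameters of its law. A transition is carried out while its forward
record is being drawn.

The last letter of $W_e$ is read at the parent of $e$. Hence appending,
converting and forming the lifted menu take constant time. Suppose that depth
$j$ is reached at order $m>h_j$. If $\beta=\beta'=\star$, the work at this
depth is constant. Otherwise, we traverse the tree to number its nodes. This
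costs $O(m)$ and, by (F3), has probability $O(1/m)$. At small sizes, the
tables cost a polynomial in $j+2$.

It remains to account for the fresh states. We use two procedures.
\textsc{Build} constructs a state on a given tree, with all its marks and
menus. \textsc{Undo} constructs, on a copy, the predecessor of a state along a
backward record. Both take their draws either from the sampler or from a
stored record. \textsc{Build} calls itself on the skeleton, and may then call
\textsc{Undo} to obtain $\alpha$ and the mark. \textsc{Undo} makes at most one
call to recover $Y$ (cases 2 and 4), and at most one to obtain $\alpha$ and
the mark. Each procedure thus makes at most two calls at the next depth. Its
own work is linear in the size of its tree, up to a polynomial in the depth.
Since sizes halve, this recursion also shows that every state and record has
$O(n+1)$ draws.

Let $k_0,k_1,\dots$ be the sizes of the initial tree and of its iterated
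skeletons, continued by zeros. Undoing a graft either preserves the skeleton
or undoes a graft in it. Hence the at most $2^i$ calls made $i$ levels deeper
handle trees of size at most $k_i$, and for $i\ge1$ they occur only if
$k_{i-1}\ge1$. For a uniform initial tree, $\E k_i\le4^{-i}k_0$ by
Lemma~\ref{lem:skel}. So \textsc{Build} takes average time $O(k_0+1)$, up to a
polynomial in the initial depth. By (F2), it is needed with probability
$O(1/m)$ at large sizes.

The average work at depth $j$, given that it is reached, is therefore
polynomial in $j+2$. Depth $j$ is reached with probability at most $2^{-j}$,
so the total is $O(1)$.

\paragraph{Masses.}
In iteration $n$, we use floating-point numbers of $c_1\lceil\log(n+2)\rceil$
bits, for a large constant $c_1$. We maintain $1/C_n$ through its recurrence,
and $p(X)$ at each depth by evaluating $p(Y)p(\alpha)p(\beta)$ in a fixed
order. Everything is recomputed when the precision changes. The values thus
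depend on the state and not on its history. After a transition, only the
depths reached need an update. The cost at depth $j$ is polynomial in $j+2$
and $\#\alpha'$, so the average total is $O(1)$ by (F1) and
Lemma~\ref{lem:info}.

The mass of a configuration is evaluated by multiplying along its record. The
result involves $O(n+1)$ roundings. For $t\le2n$, we have
$2^t\pi(\nu)=O((n+1)^{3/2})$, so this value, lowered by its error bound,
satisfies~\eqref{eq:approx}. We take it as $\pi_t(\nu)$.

For $t>2n$, we have $t-\log C_n\ge\log(n+2)$. We then define $\pi_t(\nu)$ by a
new evaluation of the whole product, with $d=\Theta(t-\log C_n)$ bits of
precision. The Catalan number is obtained from $d$ terms of Stirling's series
if $d\le\sqrt n$, and exactly otherwise. This takes time polynomial in $d$ and
in the number of draws.

\paragraph{Moves.}
The values of a draw form $O(1)$ consecutive classes of equal probability,
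except for table draws, which have $O(j+1)$ values at depth $j$. A record of
depth $0$ that contains a draw of depth $j$ has at least $j$ draws. The
extensions in one class have the same pieces, so the pieces of a given rank
are located by a few multiplications and divisions per class. We scan the
ranks in increasing order. Only the ranks between $\log C_n$ and $B_{n+1}$
matter, and the endpoints handled have $O(1+\Delta_{n+1})$ significant bits.

The moves of iteration $n$ thus cost a polynomial in
\[\Delta_{n+1},\qquad\#\xi,\qquad\#\xi',\qquad
(\#X+\#X')\,\one[B_{n+1}>2n].\]
The indicator is $O((1+\Delta_{n+1})/\log(n+2))$. By Lemmas~\ref{lem:info}
and~\ref{lem:tail} and H\"older's inequality, this polynomial has bounded
mean. The proof of Theorem~\ref{thm:main} is complete.

\section{Lower bounds}\label{sec:lower}

We first show that, in Theorem~\ref{thm:main}, the constant $2$ cannot be
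lowered and the exceptional set cannot be removed.

\begin{proposition}
Whatever its running time, a growth process satisfies
\[\limsup(\E B_n-\log C_n)\ge2\qquad\text{and}\qquad
\limsup(\E B_n-K_n)\ge\tfrac12.\]
\end{proposition}

\begin{proof}
The sequence $\log C_n-2n$ decreases to $-\infty$ by steps that tend to $0$.
Hence there are infinitely many pairs of integers $(n,d)$ with $C_n>2^d$ and
$C_{n+1}\le2^{d+2}$. Along them, $C_n\sim2^d$ and $C_{n+1}\sim2^{d+2}$. In the
sum~\eqref{eq:KY} for $K_n$, the terms $t\le d$ equal $1$, and for $i\ge1$ the
term $t=d+i$ tends to $2^{-i}$. So $K_n=d+2+o(1)$, which proves the first
claim.

In the sum for $K_{n+1}$, the terms $t\le d+1$ equal $1$ and the others tend
to $0$. So $K_{n+1}=d+2+o(1)$ and $B_{n+1}\ge d+2$. Since also
$B_{n+1}\ge B_n$,
\[\E B_{n+1}\ge d+2+\sum_{i\ge2}\Prob(B_n>d+i)\ge d+\tfrac52-o(1).\qedhere\]
\end{proof}

Next, we show that a process without additional memory cannot avoid a term of
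order $\log^2n$.

\begin{proposition}
Let $(V_n)$ be a Markov chain in which $V_n$ is uniform on $N_n$ values, with
$4-N_{n+1}/N_n\sim\gamma/n$ for some $\gamma>0$. Generating $V_0,\dots,V_n$
takes on average at least $\log N_n+(\gamma/8-o(1))\ln^2n/\ln2$ bits.
\end{proposition}

\begin{proof}
The cost is at least the entropy of $(V_0,\dots,V_n)$~\cite{KY}, which is
$\log N_n+\sum_{m<n}H(V_m\mid V_{m+1})$. Fix $m$ large, and put
$\epsilon=4-N_{m+1}/N_m\le1/4$. The matrix
$w(v,v')=\Prob(V_m=v\mid V_{m+1}=v')$ has row sums $4-\epsilon$ and column
sums $1$. Let $\mathcal H=-\sum w\log w=N_{m+1}H(V_m\mid V_{m+1})$. Call an
entry \emph{heavy} if it exceeds $1/2$.

In a row with at most three heavy entries, the other entries contribute at
least $1-\epsilon$ to $\mathcal H$. There are thus at most $2\mathcal H$ such
rows. In any other row, the deficits $d=1-w$ of the heavy entries add up to at
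least $\epsilon$. Heavy entries lie in distinct columns, and the rest of such
a column contributes at least
$d\log(1/d)\ge\min(d,\epsilon)\log(1/\epsilon)$. Hence
$\mathcal H\ge(N_m-2\mathcal H)\,\epsilon\log(1/\epsilon)$. This gives
$H(V_m\mid V_{m+1})\ge(\gamma/4-o(1))(\log m)/m$, and we sum over $m$.
\end{proof}

For binary trees, $\gamma=6$. For the color pointed trees of~\cite{BBJ}, we
have $N_n=2\binom{2n}n$ and $\gamma=2$. The excess $\ln^2n/(4\ln2)$ obtained
there is thus optimal among Markov chains on those objects.
Algorithm~\ref{algo} escapes this bound because it carries the interval $I$
from one step to the next.

\section{Conclusion}

A uniform binary tree can be grown graft by graft, in average linear time,
within $2+o(1)$ bits of the entropy at every size. We have no useful rate for
the $o(1)$ term, because it depends on tables found by exhaustive search. An
explicit form of Proposition~\ref{prop:round} would provide one.

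Two extensions remain open. The first concerns unary-binary trees, the other
family of~\cite{BBJ}. Their skeletons are binary trees, but their links carry
no letter, whereas our lifting operation relies on the letters. The second is
to use leaf grafts only, so that the trees are nested as in~\cite{LW}. Lifting
preserves this property, but the rare corrections of
Section~\ref{sec:trans} and the tables do not.

\end{document}
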